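\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref,fullpage}
\usepackage[mathscr]{eucal}
\usepackage{dsfont}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\newtheorem{rk}[equation]{Remark}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\one}{\mathds{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Zm}{\mathbb{Z}_\mu}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
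\newcommand{\sS}{\mathscr{S}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\core}{\mathsf{core}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\sgn}{\mathsf{sgn}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Ker}{\mathsf{Ker}}
\newcommand{\Coker}{\mathsf{Coker}}
\newcommand{\im}{\mathsf{Im}}
\newcommand{\Ver}{\mathsf{Ver}}

\title{Every species of the Green ring is a generalised Brauer character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group and $k$ an algebraically closed field of
characteristic $p$. We prove that every species of the Green ring of $kG$
is given by Brauer's formula, once vector spaces are replaced by objects
of a symmetric tensor category and dimensions are allowed to be sums of
$p$-power roots of unity. We deduce that every homomorphism from the Green
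ring to a field of characteristic $p$ is the trace of an automorphism, and
we describe the nil radical. The main tool is a $p$-adic trace on the
category obtained by adjoining an automorphism to the module category.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to describe all the species of the Green ring
$a(G)$ (here and below, $G$ is a finite group, $k$ is an algebraically
closed field of characteristic $p$, and $kG$-modules are finite
dimensional). The ring $a(G)$ has a $\bZ$-basis consisting of the
indecomposable modules, with multiplication given by tensor product. A
\emph{species} is a ring homomorphism $s\colon a(G)\to C$, where $C$ is an
algebraically closed field of characteristic zero, usually $\bC$. We write
$s(M)$ for $s([M])$.

The oldest examples are due to Brauer. One decomposes $M$ into eigenspaces
for an element of $G$ of order prime to $p$, lifts each eigenvalue to $C$,
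and counts it with the dimension of its eigenspace. These species see only
composition factors. Benson and Parker \cite{BP} developed the theory of
all species as a character theory that sees direct sum decompositions.
Benson and Symonds \cite{BS} showed that species control asymptotic
questions too: the growth rate $\gamma_G(M)$ of the non-projective part of
$M^{\otimes n}$ is the largest absolute value at $M$ of a core-bounded
species. This point of view is pursued in \cite{Be24}.

The difficulty is that $a(G)$ can rarely be written down. The species are
known explicitly in small cases such as cyclic groups \cite{Gr} and the
Klein four group \cite{Con}. For general $G$, two families have been
understood by means of tensor categories. Those which factor through the
quotient of Benson and Carlson \cite{BC} are characters of a semisimple
category, whose structure was found by Coulembier, Etingof and Ostrik
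\cite{CEO1}. Further species come from the functors to the higher Verlinde
categories $\Ver_{p^n}$ of \cite{BEO,Cou} that were recently constructed by
Coulembier and Flake \cite{CF1,CF2} and by Sherman \cite{Sh}. We know of no
earlier description of an arbitrary species. We shall show that Brauer's
recipe, suitably interpreted, produces all of them.

By a \emph{tensor category} we mean a rigid symmetric monoidal abelian
category in which objects have finite length and $\End(\one)$ is a field.
Its Grothendieck ring $K_0(\sD)$ has the simple objects as a basis. We
write $\mu$ for the group of $p$-power roots of unity in $C$, and $\Zm$ for
the ring of cyclotomic integers that they generate.

\begin{defn}\label{def:system}
A \emph{Brauer system} for $kG$ consists of the following.
\begin{enumerate}
\item A $k$-linear tensor category $\sD=\bigoplus_{t\in\Gamma}\sD_t$ graded
by an abelian group $\Gamma$, so that
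$\sD_t\otimes\sD_{t'}\subseteq\sD_{tt'}$.
\item A $k$-linear symmetric monoidal functor $F=\bigoplus_tF_t$ from
$kG$-modules to $\sD$. It need not be exact.
\item A ring homomorphism $\delta$ from $K_0(\sD)$ to a field containing
$\Zm$, such that every $\delta(F_tM)$ lies in $\Zm$.
\end{enumerate}
For each homomorphism $\chi\colon\Gamma\to C^\times$, the formula
\begin{equation}\label{eq:Brauer}
s(M)=\sum_{t\in\Gamma}\chi(t)\,\delta(F_tM)
\end{equation}
defines a species. We call it a \emph{generalised Brauer character}.
\end{defn}

The objects $F_tM$ play the part of eigenspaces, and $\delta$ that of
dimension. For example, let $p=5$ and let $M$ be the two dimensional
indecomposable module for $\bZ/5$. Then $\gamma_G(M)$ is the golden ratio
\cite{BS}, which we write as $(-1)(\zeta+\zeta^{-1})$ with
$\zeta=e^{4\pi i/5}$. Here there is a single eigenspace, a simple object of
$\Ver_5$. Its eigenvalue is $-1$ and its dimension is $\zeta+\zeta^{-1}$.
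\medskip

Our main result is the following.

\begin{theorem}\label{th:main}
Every species $s$ of $a(G)$ is a generalised Brauer character. The Brauer
system may be chosen to have the following properties:
\begin{enumerate}
\item For each $M$ there are integers $n_t\ge0$ with $\sum_tn_t=\dim M$,
such that $\delta(F_tM)$ is a sum of $n_t$ elements of $\mu$, and the
categorical dimension of $F_tM$ is $n_t$ modulo $p$.
\item The length of $FM$ is at most $\dim M$, and $\sD$ has moderate
growth.
\item We have $FM=0$ if and only if $s$ vanishes on every direct summand of
every module $M\otimes N$.
\item Let $s'$ be a homomorphism from $a(G)$ to an algebraically closed
field $C'$ of any characteristic, with $\Ker\,s\subseteq\Ker\,s'$. Then
\[ s'(M)=\sum_t\chi'(t)\,\sigma(\delta(F_tM)) \]
for some homomorphisms $\chi'\colon\Gamma\to C'^\times$ and
$\sigma\colon\Zm\to C'$.
\end{enumerate}
\end{theorem}

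The existence of the system and parts (i)--(iii) are proved in
Section~\ref{se:proof}, and part (iv) in Proposition~\ref{pr:special}. By
(iv), a single functor accounts for a whole irreducible component of the
spectrum of $a(G)$. The theorem may be compared with Segal's description
\cite{Se} of the prime ideals of the representation ring of a compact Lie
group. The following consequences are proved in Section~\ref{se:nil}.

\begin{cor}\label{co:charp}
Every ring homomorphism from $a(G)$ to a field of characteristic $p$ has
the form $M\mapsto\tr(g\,|\,FM)$, where $F$ is a $k$-linear symmetric
monoidal functor to a tensor category of moderate growth and $g$ is a
monoidal automorphism of $F$.
\end{cor}

\begin{cor}\label{co:nil}
An element $[M]-[N]$ of $a(G)$ is nilpotent if and only if
$\delta(F_tM)=\delta(F_tN)$ for every Brauer system and every $t$. In
particular, it is nilpotent if $FM$ and $FN$ have the same composition
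factors for every $k$-linear symmetric monoidal functor $F$ to a tensor
category.
\end{cor}

Non-zero nilpotent elements were first found by Zemanek \cite{Ze}. We also
show in Corollary~\ref{co:quasi} that the core-bounded species detect every
non-nilpotent element of the complex stable Green ring. This answers the
question in \cite[\S9]{BS} about quasi-nilpotent elements for the Green
ring itself, though not for its completion.\medskip

The proof runs as follows. In Section~\ref{se:eigen} we use the Adams
operations of Benson \cite{Be84} and Bryant \cite{Br} to attach eigenvalues
to a species. This predicts the numbers $\delta(F_tM)$, and the problem is
to find a functor which realises them. Sections~\ref{se:tensor}
and~\ref{se:dim} show that a suitable trace function on a rigid category
gives rise to a tensor category with a dimension function. In
Section~\ref{se:auto} we adjoin a formal automorphism $g$ to the category
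of modules. The main step is in Section~\ref{se:padic}, where we extend the
species to the enlarged category by taking $p$-adic limits of traces of
$p^n$th powers. The grading is then given by the eigenspaces of $g$.

Several of the ingredients have been used elsewhere. The quotient by
torsion presheaves in Section~\ref{se:tensor} is O'Sullivan's method
\cite{OS} from characteristic zero; for related constructions see
\cite{Cou} and \cite[Theorem~2.4.1]{CEO2}. The category in
Section~\ref{se:auto} is a variant of the feedback construction of
\cite{KSW}. The congruences in Section~\ref{se:padic} are those behind the
Witt vectors of non-commutative rings \cite{He}, and our trace is modelled
on the cyclotomic trace. We prove what we need from all of these directly.

\section{The Eigenvalues of a Species}\label{se:eigen}

If $K$ is an algebraically closed field of characteristic $p$, we write
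$W(K)$ for its ring of Witt vectors and $\hat\lambda\in W(K)$ for the
Teichm\"uller lift of $\lambda\in K$.

Let $n$ be prime to $p$. The $n$th power sum is an integer polynomial in
the elementary symmetric functions. Substituting
$[\Lambda^1M],[\Lambda^2M],\dots$ into this polynomial gives an element
$\psi^n(M)$ of $a(G)$. Let $M^{\otimes n}_\ep$ be the $\ep$-eigenspace of a
cyclic permutation of the factors of $M^{\otimes n}$.

\begin{prop}[Benson \cite{Be84}, Bryant \cite{Br}]\label{pr:Adams}
Let $m$ and $n$ be prime to $p$.
\begin{enumerate}
\item In $W(k)\otimes a(G)$ we have
$\psi^n(M)=\sum_{\ep^n=1}\hat\ep\,[M^{\otimes n}_\ep]$.
\item The map $\psi^n$ extends to a ring endomorphism of $a(G)$, and
$\psi^m\psi^n=\psi^{mn}$.
\end{enumerate}
\end{prop}
\begin{proof}
Summands of tensor products of exterior powers of $M$ are tilting modules
for $GL(M)$, and tilting modules are determined by their characters
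\cite[II.E]{Ja}. Both sides of (i) are combinations of tilting modules, and
both have the $n$th power sum as character. So (i) holds for $GL(M)$, and
hence for $G$. Additivity of $\psi^n$ follows from
$\Lambda(M\oplus N)\cong\Lambda M\otimes\Lambda N$, and multiplicativity
from (i). Finally, (i) shows that $\psi^m\psi^n(M)$ is a combination of
tilting modules whose character is the $mn$th power sum.
\end{proof}

From now on we fix a species $s\colon a(G)\to C$.

\begin{defn}
If $\dim M=d$, the \emph{eigenvalues} of $s$ on $M$ are the elements
$t_1,\dots,t_d$ of $C$ defined by
\[ \sum_{i=0}^d(-1)^is(\Lambda^iM)z^{d-i}=\prod_{j=1}^d(z-t_j). \]
\end{defn}

The eigenvalues are non-zero, since $[\Lambda^dM]$ is a unit. For $n$ prime
to $p$ we have $s(\psi^nM)=\sum_jt_j^n$.

The group $\mu$ is divisible, so we may write $C^\times=\mu\times\Gamma_0$.
For $t\in\Gamma_0$, let $n_t$ be the number of $j$ with $t_j\in\mu t$, and
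set
\[ \delta_t(M)=\sum_{t_j\in\mu t}t_j/t\ \in\Zm,\qquad
\ch(M)=\sum_{t\in\Gamma_0}\delta_t(M)e^t\ \in\Zm[\Gamma_0]. \]
Here $e^t$ denotes the basis element of a group ring corresponding to $t$.
Thus
\begin{equation}\label{eq:numerical}
s(M)=\sum_{t\in\Gamma_0}t\,\delta_t(M).
\end{equation}

\begin{prop}\label{pr:ch}
The map $\ch\colon a(G)\to\Zm[\Gamma_0]$ is a ring homomorphism. We have
$\ch(x)=0$ if and only if $s(\psi^nx)=0$ for all $n$ prime to $p$. For such
$n$, the element $\ch(\psi^nM)$ is the image of $\sum_je^{t_j^n}$ under the
natural map $\bZ[C^\times]\to\Zm[\Gamma_0]$.
\end{prop}
\begin{proof}
The $p^r$th cyclotomic polynomial is $\sum_{j<p}z^{jp^{r-1}}$. So
$\Zm[\Gamma_0]=\bZ[C^\times]/I$, where $I$ is generated by
$\sum_{\omega^p=1}e^\omega$. For $n\ge1$ prime to $p$, the ring
homomorphism $\ev_n\colon e^t\mapsto t^n$ vanishes on $I$.

Conversely, suppose that all these $\ev_n$ kill $\sum_ta_te^t$. Take
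$n=j+pm$ with $0<j<p$, and let $m$ vary. The sequences $(\tau^m)_m$ for
distinct $\tau\in C^\times$ are linearly independent, so
$\sum_{\omega^p=1}a_{t\omega}\omega^j=0$ for each $t$ and $j$. Therefore
$a_{t\omega}$ does not depend on $\omega$, and $\sum_ta_te^t\in I$.

Thus the $\ev_n$ are jointly injective on $\Zm[\Gamma_0]$. Since
$\ev_n(\ch(M))=s(\psi^nM)$, all the assertions follow from
Proposition~\ref{pr:Adams}\,(ii).
\end{proof}

\section{Tensor Categories}\label{se:tensor}

Let $\sB$ be a small additive rigid symmetric monoidal category, linear
over a field $K$. We write $X$ also for the identity morphism of $X$. Let
$a_n=\sum_{\pi\in S_n}\sgn(\pi)\pi$ be the antisymmetriser. A \emph{cover}
is a non-zero morphism $u\colon U\to\one$.

\begin{defn}
We say that $\sB$ is \emph{admissible} if $\one\ne0$, tensor products of
non-zero morphisms are non-zero, and for each object $X$ some $a_n$ acts as
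zero on $X^{\otimes n}$.
\end{defn}

In this section and the next, $\sB$ is admissible. In particular, a tensor
product of covers is a cover. We begin with a form of Cramer's rule.

\begin{lemma}\label{le:Cramer}
For each $f\colon X\to Y$ in $\sB$ there are a cover $u\colon U\to\one$ and
a morphism $w\colon Y\otimes U\to X$ such that
$f\circ w\circ(f\otimes U)=f\otimes u$.
\end{lemma}
\begin{proof}
Set $f_r=a_r\circ f^{\otimes r}$, with $f_0=\id_\one$. Choose $r$ with
$f_r\ne0$ and $f_{r+1}=0$. Number the factors of $X^{\otimes(r+1)}$ from
$0$ to $r$. The permutations fixing $0$ contribute $f\otimes f_r$ to
$f_{r+1}$. If $\pi(0)\ne0$ then
\[ \pi\circ f^{\otimes(r+1)}=(f\otimes Y^{\otimes r})\circ w_\pi\circ
(f\otimes X^{\otimes r}), \]
where $w_\pi\colon Y\otimes X^{\otimes r}\to X\otimes Y^{\otimes r}$
applies $f$ to all factors other than $0$ and $\pi^{-1}(0)$ and then
applies $\pi$. Hence
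$f\otimes f_r=(f\otimes Y^{\otimes r})w'(f\otimes X^{\otimes r})$, where
$w'=-\sum_{\pi(0)\ne0}\sgn(\pi)w_\pi$. Take
$U=X^{\otimes r}\otimes(Y^{\otimes r})^*$, and let $u$ and $w$ correspond
to $f_r$ and $w'$ by duality.
\end{proof}

\begin{prop}\label{pr:hull}
There is a $K$-linear tensor category $\sD$ and a faithful $K$-linear
symmetric monoidal functor $\sB\to\sD$, which we treat as an inclusion,
with the following properties:
\begin{enumerate}
\item Covers are epimorphisms in $\sD$. Each object of $\sD$ is a quotient
of an object of $\sB$, and a subobject of one.
\item If $z\colon X\to X'$ is a morphism in $\sD$ between objects of $\sB$,
then $z\otimes u$ lies in $\sB$ for some cover $u$.
\item If $a_n$ is zero on $X^{\otimes n}$ then $X$ has length less than $n$
in $\sD$.
\item Each natural endomorphism of the identity functor of $\sB$ extends to
$\sD$.
\end{enumerate}
\end{prop}
\begin{proof}
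Let $\hat\sB$ be the abelian category of additive presheaves on $\sB$, with
the Day tensor product. This product preserves colimits, and the objects of
$\sB$ are projective generators. For $X$ in $\sB$ we have
$(N\otimes X)(Z)=N(Z\otimes X^*)$, so $-\otimes X$ is exact.

Call $N$ \emph{torsion} if for each $x\colon X\to N$ with $X$ in $\sB$
there is a cover $u$ with $x\otimes u=0$. Since covers are closed under
tensor product, the torsion objects form a Serre subcategory closed under
direct sums. By duality it is stable under tensoring with objects of $\sB$.
Let $\sS$ be the quotient category. If $N\to N'$ becomes invertible in
$\sS$, then so does its tensor product with any direct sum of objects of
$\sB$. Taking cokernels, so does its tensor product with any presheaf. Thus
$\sS$ inherits a right exact symmetric tensor product.

A morphism $f$ of $\sB$ vanishes in $\sS$ only if $f\otimes u=0$ for some
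cover, so $\sB\to\sS$ is faithful. The cokernel of a cover $u$ is torsion,
because $x\otimes u=u\circ(x\otimes U)$ for $x\colon X\to\one$. So covers
are epimorphisms in $\sS$. A morphism $z\colon X\to N$ in $\sS$, with $X$
in $\sB$, is represented by a map $X_1\to N/N_1$, where $X/X_1$ and $N_1$
are torsion. For some cover $u$ the map $X\otimes u$ lands in $X_1$, and
the composite $X\otimes U\to N/N_1$ lifts to $N$. Therefore
\begin{equation}\label{eq:lift}
\text{$z\otimes u$ comes from a map $X\otimes U\to N$ in $\hat\sB$.}
\end{equation}
This will give (ii).

Given $f\colon X\to Y$ in $\sB$, take $u$ and $w$ as in
Lemma~\ref{le:Cramer} and set
\[ \kappa(f)=X\otimes u-w\circ(f\otimes U)\colon X\otimes U\to X. \]
Then $f\circ\kappa(f)=0$. If $x\colon Z\to N\otimes X$ is killed by
$N\otimes f$, then $x\otimes u=(N\otimes\kappa(f))\circ(x\otimes U)$. So
for every $N$ the sequence
\begin{equation}\label{eq:exact}
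N\otimes X\otimes U\xrightarrow{N\otimes\kappa(f)}N\otimes X
\xrightarrow{N\otimes f}N\otimes Y
\end{equation}
is exact in $\sS$.

Let $\sD$ be the full subcategory of $\sS$ consisting of the cokernels of
morphisms of $\sB$. It is closed under direct sums and tensor products. Let
$L=\Coker(f)$, and put $L^\vee=\Coker(\kappa(\kappa(f^*)))$. Applying
\eqref{eq:exact} twice gives $N\otimes L^\vee=\Ker(N\otimes f^*)$ for all
$N$. In particular $L^\vee=\Ker(f^*)$, so the evaluation map of $Y$ induces
a map $L^\vee\otimes L\to\one$. This in turn induces bijections
\[ \Hom(N',N\otimes L^\vee)=\Hom(N',\Ker(N\otimes f^*))
\cong\Hom(N'\otimes L,N). \]
So $L^\vee$ is a dual of $L$, and $\sD$ is rigid.

Next let $z\colon L\to L'$ be a morphism in $\sD$, where $L$ is a quotient
of $X$ and $L'$ is the cokernel of $X'\to Y'$. By \eqref{eq:lift} and
projectivity, there is a cover such that $X\otimes U\to L\to L'$ lifts to a
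morphism $X\otimes U\to Y'$ of $\sB$. Then $\Coker(z)$ is the cokernel of
$X'\oplus(X\otimes U)\to Y'$, so it lies in $\sD$. So does
$\Ker(z)=\Coker(z^\vee)^\vee$. Thus $\sD$ is abelian, and (i) holds by
duality.

By (i) and (ii), a non-zero subobject of $\one$ contains the image of a
cover. So $\one$ is simple and $\End(\one)$ is a field. The evaluation map
of a non-zero object is therefore an epimorphism, and tensor products of
non-zero objects are non-zero. Suppose that $X$ has a filtration with
non-zero factors $L_1,\dots,L_n$. If $a_n$ is zero on $X^{\otimes n}$, it
is zero on the associated graded object $(\bigoplus_iL_i)^{\otimes n}$. But
its component from $L_1\otimes\dots\otimes L_n$ to itself is the identity.
This proves (iii), so all objects have finite length. Finally, a natural
endomorphism of the identity of $\sB$ acts naturally on every presheaf,
which gives (iv).
\end{proof}

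\section{Dimension Functions}\label{se:dim}

We keep the notation of Proposition~\ref{pr:hull}.

\begin{defn}
A \emph{Brauer trace} on $\sB$ is a function $\beta$ from the endomorphisms
in $\sB$ to a field, satisfying the following conditions.
\begin{enumerate}
\item[(B1)] $\beta(fh)=\beta(hf)$ whenever both composites are defined.
\item[(B2)] $\beta(x\otimes y)=\beta(x)\beta(y)$ and $\beta(\id_\one)=1$.
\item[(B3)] If $x,y\in\End(X)$ and $xy=0$ then
$\beta(x+y)=\beta(x)+\beta(y)$.
\item[(B4)] For each cover $u\colon U\to\one$ there is a morphism
$h\colon Y\to U\otimes Y$ such that $\beta((u\otimes Y)h)\ne0$.
\end{enumerate}
\end{defn}

We do not ask for $\beta$ to be additive in general. The example to keep in
mind is the sum of the Teichm\"uller lifts of the eigenvalues of a matrix.

\begin{theorem}\label{th:dim}
If $\beta$ is a Brauer trace on $\sB$, there is a ring homomorphism
$\delta'$ from $K_0(\sD)$ to the same field such that
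$\delta'(\im(e))=\beta(e)$ for every idempotent $e$ in $\sB$.
\end{theorem}
\begin{proof}
Call an endomorphism $x\colon Y\to Y$ in $\sB$ a \emph{test} if
$\beta(x)\ne0$. A tensor product of tests is a test. To lighten the
notation we often omit identity morphisms and symmetries, letting each
morphism act on the tensor factors on which it is defined.

We first extend $\beta$ to endomorphisms in $\sD$ of objects of $\sB$.
Given finitely many morphisms $z$ of $\sD$ between objects of $\sB$,
Proposition~\ref{pr:hull}\,(ii) gives a single cover $u$ for which each
$z\otimes u$ is in $\sB$. By (B4) there is then a test $x$ for which each
$z\otimes x$ is in $\sB$. If $z$ is an endomorphism, we define
\[ \beta(z)=\beta(z\otimes x)/\beta(x). \]
This does not depend on $x$, because $(z\otimes x)\otimes x'$ and
$(z\otimes x')\otimes x$ are conjugate. Properties (B2) and (B3) are
inherited at once. So is (B1), since $zz'\otimes x\otimes x$ is the
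composite of the morphisms $z\otimes x\otimes Y$ and $z'\otimes Y\otimes x$
of $\sB$.

Next, let $\pi\colon L\to L''$ be an epimorphism in $\sD$. We claim that
there are a test $x$ on some $Y$ and a morphism
$\sigma\colon L''\otimes Y\to L\otimes Y$ with
\begin{equation}\label{eq:split}
\pi\sigma=L''\otimes x.
\end{equation}
Choose an epimorphism $q\colon X\to L$ and a monomorphism $i\colon L''\to
X''$ with $X$ and $X''$ in $\sB$. Composing $q$ with a cover, we may assume
that $f=i\pi q$ lies in $\sB$. Take $u$ and $w$ as in
Lemma~\ref{le:Cramer}. Cancelling $i$ on the left and $\pi q\otimes U$ on
the right gives $\pi\circ qw(i\otimes U)=L''\otimes u$. Now tensor with $Y$
and compose with a morphism $h$ as in (B4).

A \emph{model} for an object $L$ of $\sD$ consists of a test $x$ on $Y$, an
object $X$ of $\sB$, and morphisms $a\colon L\otimes Y\to X$ and
$b\colon X\to L\otimes Y$ with $ba=L\otimes x$. Models exist, as we see by
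applying \eqref{eq:split} to an epimorphism onto $L$ from an object of
$\sB$. We define
\[ \delta'(L)=\beta(ab)/\beta(x). \]
Given a second model $(x',a',b')$, consider the morphisms
$a'b\colon X\otimes Y'\to X'\otimes Y$ and
$ab'\colon X'\otimes Y\to X\otimes Y'$, both of which pass through
$L\otimes Y\otimes Y'$. Their two composites are $ab\otimes x'$ and
$a'b'\otimes x$. By (B1) and (B2), $\delta'(L)$ is independent of the
model. Tensoring models shows that $\delta'$ is multiplicative. Taking
$x=\id_\one$ shows that $\delta'(\im(e))=\beta(e)$.

It remains to prove additivity on an exact sequence
$0\to L'\xrightarrow{\iota}L\xrightarrow{\pi}L''\to0$. Choose $x$ and
$\sigma$ as in \eqref{eq:split}. The map $L\otimes x-\sigma\pi$ is killed
by $\pi$, so it equals $\iota\rho$ for some
$\rho\colon L\otimes Y\to L'\otimes Y$, and $\rho\iota=L'\otimes x$. Let
$(x_1,a,b)$ be a model for $L$. Then
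\[ (x_1\otimes x,\ a\iota,\ \rho b)\qquad\text{and}\qquad
(x_1\otimes x,\ a\sigma,\ \pi b) \]
are models for $L'$ and $L''$. The endomorphisms $a\iota\rho b$ and
$a\sigma\pi b$ have sum $ab\otimes x$. We also have
$(a\sigma\pi b)(a\iota\rho b)=0$, because $ba=L\otimes x_1$ and
$\pi\iota=0$. So (B3) gives $\delta'(L')+\delta'(L'')=\delta'(L)$.
\end{proof}

\section{Adjoining an Automorphism}\label{se:auto}

We return to the species $s$, and begin by moving it to a $p$-adic ring.
The group $\Gamma_0$ is divisible, and its torsion subgroup is isomorphic
to $\bar\bF_p^\times$. So we may choose an algebraically closed field
$K\supseteq k$, as large as we please, and identify $\Gamma_0$ with a
direct factor of $K^\times$. Let $W=W(K)$, and let $\sO=W[\mu]$ be obtained
by adjoining the $p$-power roots of unity. This is a valuation ring of rank
one with residue field $K$. We regard $\Zm$ as a subring of $\sO$, and
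write $r\mapsto\bar r$ for reduction to $K$.

Define $\theta\colon C^\times\to\sO^\times$ by
$\theta(\zeta t)=\zeta\hat t$ for $\zeta\in\mu$ and $t\in\Gamma_0$. By
Proposition~\ref{pr:ch},
\[ s_0(M)=\sum_{t\in\Gamma_0}\hat t\,\delta_t(M) \]
defines a ring homomorphism $s_0\colon a(G)\to\sO$, and
\begin{equation}\label{eq:s0}
s_0(\psi^nM)=\sum_j\theta(t_j)^n\qquad(p\nmid n).
\end{equation}

Let $\sA$ be a small category equivalent to that of $kG$-modules. If
$\phi$ is an endomorphism of a module $X$, its generalised eigenspaces
$X_\lambda$ are direct summands of $X$. We set
\[ T(\phi)=\sum_{\lambda\in k^\times}\hat\lambda\,s_0(X_\lambda)\in\sO. \]
Then $T(\phi\otimes\phi')=T(\phi)T(\phi')$. Also $T(fh)=T(hf)$, because $f$
identifies the generalised eigenspaces of $hf$ and $fh$ for each non-zero
eigenvalue.

\begin{defn}
The category $\sA^\circ$ has the same objects as $\sA$. A morphism $X\to Y$
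is an equivalence class of pairs $(Z,\phi)$, where
$\phi\colon X\otimes Z\to Y\otimes Z$ is a morphism in $\sA$. The
equivalence relation is generated by
\[ (Z,\ (Y\otimes a)\circ\phi)\sim(Z',\ \phi\circ(X\otimes a)) \]
for $\phi\colon X\otimes Z\to Y\otimes Z'$ and $a\colon Z'\to Z$.
Composition and tensor product are given by
\[ (Z',\phi')\circ(Z,\phi)=(Z\otimes Z',\phi'\phi),\qquad
(Z,\phi)\otimes(Z',\phi')=(Z\otimes Z',\phi\otimes\phi'), \]
where each morphism acts on the factors on which it is defined.
\end{defn}

The relation allows us to reorder the auxiliary factors, so $\sA^\circ$ is
symmetric monoidal. There is a symmetric monoidal functor
$\sA\to\sA^\circ$ given by $\phi\mapsto(k,\phi)$, and so $\sA^\circ$ is
rigid. The categorical trace of an endomorphism $(Z,\phi)$ of $X$ is
$(Z,\tr_X\phi)$, where $\tr_X$ denotes partial trace. At this stage
morphisms cannot be added.

For $(Z,\phi)\colon X\to X$ we put $T(Z,\phi)=T(\phi)$. The cyclic property
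of $T$ on $\sA$ shows that this is well defined and that $T(fh)=T(hf)$ in
$\sA^\circ$. We still have $T(x\otimes y)=T(x)T(y)$.

Let $g_X=(X,\tau)\colon X\to X$, where $\tau$ is the symmetry of
$X\otimes X$.

\begin{lemma}\label{le:g}
The morphisms $g_X$ form a natural endomorphism of the identity functor of
$\sA^\circ$, and $g_{X\otimes Y}=g_X\otimes g_Y$. For $n$ prime to $p$ we
have
\[ T(g_M^{n-1})=T(\tr(g_M^n))=\sum_j\theta(t_j)^n. \]
\end{lemma}
\begin{proof}
Let $(Z,\phi)\colon X\to Y$, and let
$\tau'\colon X\otimes(Y\otimes Z)\to Y\otimes(X\otimes Z)$ interchange $X$
and $Y$. Then
\[ g_Y\circ(Z,\phi)=(Y\otimes Z,\ (Y\otimes\phi)\tau'),\qquad
(Z,\phi)\circ g_X=(X\otimes Z,\ \tau'(X\otimes\phi)). \]
These are equivalent, on taking $a=\phi$. The formula for $g_{X\otimes Y}$
is immediate. Both $g_M^{n-1}$ and $\tr(g_M^n)$ are represented by an
$n$-cycle acting on $M^{\otimes n}$. So the last statement follows from
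Proposition~\ref{pr:Adams}\,(i) and \eqref{eq:s0}.
\end{proof}

\section{A $p$-adic Trace}\label{se:padic}

Let $W\sA$ and $W\sA^\circ$ be obtained by replacing each set of morphisms
with the free $W$-module on that set. We extend $T$ by $W$-linearity, so
that it is now additive as well as cyclic and multiplicative. Let $\sJ$ be
the kernel of the natural functor $W\sA\to K\otimes_k\sA$. This tensor
ideal records the linear relations that hold in $\sA$. The function $T$
does not vanish on $\sJ$, but we shall see that it does so in the limit on
$p^n$th powers.

Call a word \emph{primitive} if it is not a proper power. Let $T'$ be any
additive function on a ring with $T'(xy)=T'(yx)$. Expanding a power and
collecting the words into rotation classes gives
\begin{equation}\label{eq:necklace}
T'\bigl((y_1+\dots+y_r)^{p^n}\bigr)=\sum_{j=0}^np^j\sum_{|\nu|=p^j}
T'(\nu^{p^{n-j}}).
\end{equation}
Here $\nu$ runs over the primitive words of length $p^j$ in
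$y_1,\dots,y_r$, one from each rotation class.

\begin{lemma}\label{le:cong}
If $y$ is an endomorphism in $\sJ$ then $T(y^{p^n})\in p^{n+1}\sO$.
\end{lemma}
\begin{proof}
For a square matrix $\phi$ over $k$, let $b(\phi)$ be the sum of the
Teichm\"uller lifts of its eigenvalues. If $\Phi$ is any lift of $\phi$ to
$W$, then
\begin{equation}\label{eq:matrix}
\tr(\Phi^{p^n})\equiv b(\phi^{p^n})\pmod{p^{n+1}}.
\end{equation}
Indeed, after conjugating we have $\Phi=\Phi_0+p\Phi_1$, with $\Phi_0$
triangular and its diagonal entries Teichm\"uller lifts. In
\eqref{eq:necklace}, a word of length $p^j$ involving $p\Phi_1$ contributes
a multiple of $p^{j+p^{n-j}}$, and $j+p^{n-j}\ge n+1$.

Suppose that $y$ is an endomorphism of $X=\bigoplus_iX_i^{\oplus m_i}$,
with the $X_i$ indecomposable and pairwise non-isomorphic. The semisimple
quotient of $\End_\sA(X)$ is a product of matrix algebras of sizes $m_i$.
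If $\phi$ has images $\phi_i$ in these, then
$T(\phi)=\sum_is_0(X_i)b(\phi_i)$. It therefore suffices to treat the
linear extension of $b$, for a formal combination
$y=\sum_\alpha c_\alpha\cdot\phi_\alpha$ of matrices with $c_\alpha\in W$
and $\sum_\alpha\bar c_\alpha\phi_\alpha=0$.

Choose lifts $\Phi_\alpha$ and set $\Phi=\sum_\alpha c_\alpha\Phi_\alpha$.
Expand both $b(y^{p^n})$ and $\tr(\Phi^{p^n})$ by \eqref{eq:necklace}. By
\eqref{eq:matrix} with $n-j$ in place of $n$, corresponding terms agree
modulo $p^j\cdot p^{n-j+1}$. Since $p$ divides $\Phi$, the trace of
$\Phi^{p^n}$ is divisible by $p^{p^n}$, and so by $p^{n+1}$.
\end{proof}

If $y\colon X\otimes Z\to Y\otimes Z$ is a morphism in $W\sA$, we write
$(Z,y)$ for the corresponding linear combination in $W\sA^\circ$.

\begin{lemma}\label{le:cong2}
If $x=(Z,y)$ is an endomorphism in $W\sA^\circ$ with $y\in\sJ$, then
$T(x^{p^n})\in p^{n+1}\sO$.
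\end{lemma}
\begin{proof}
Let $m=p^n$. We have $x^m=(Z^{\otimes m},y_m\cdots y_1)$, where $y_i$
denotes $y$ acting on $X$ and the $i$th copy of $Z$. Let $c$ be the cyclic
permutation of the copies of $Z$ with $cy_ic^{-1}=y_{i+1}$. Since $c^m=1$,
we have $y_m\cdots y_1=(c^{-1}y_1)^m$. Now apply Lemma~\ref{le:cong} to
$c^{-1}y_1\in\sJ$.
\end{proof}

Fix a non-principal ultrafilter on the natural numbers. Let $R$ be the ring
of sequences in $\sO$, modulo those which tend $p$-adically to zero along
the ultrafilter. Since valuations add under multiplication, $R$ is an
integral domain. It contains $\sO$, and $\bigcap_Np^NR=0$. For an
endomorphism $x$ in $W\sA^\circ$ and $j\ge0$, define
\[ \beta_j(x)=\bigl(T(x^{p^{n-j}})\bigr)_{n\ge j}\in R,\qquad
\beta=\beta_0. \]
Then $\beta$ satisfies (B1) and (B2). By \eqref{eq:necklace}, for every $N$
we have
\begin{equation}\label{eq:limit}
\beta(y_1+\dots+y_r)\equiv\sum_{j<N}p^j\sum_{|\nu|=p^j}\beta_j(\nu)
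\pmod{p^NR}.
\end{equation}
The functions $\beta_j$ are controlled by $\beta$. Indeed, let $m=p^j$ and
let $c$ be a cyclic permutation of $X^{\otimes m}$. The $m$th power of
$c\circ(x\otimes X^{\otimes(m-1)})$ is $x^{\otimes m}$, so
\begin{equation}\label{eq:root}
\beta_j(x)^m=\beta\bigl(c\circ(x\otimes X^{\otimes(m-1)})\bigr).
\end{equation}

\begin{defn}
Let $\sN$ consist of the morphisms $w\colon X\to Y$ of $W\sA^\circ$ such
that $\beta(h\circ(w\otimes Z))=0$ for all objects $Z$ and all
$h\colon Y\otimes Z\to X\otimes Z$.
\end{defn}

\begin{theorem}\label{th:trace}
The class $\sN$ is a tensor ideal, and the quotient $\sB=W\sA^\circ/\sN$
has the following properties:
\begin{enumerate}
\item It is $K$-linear and admissible, and the functor $\sA\to\sB$ is
$k$-linear.
\item The function $\beta$ induces a Brauer trace on $\sB$, with values in
the field of fractions of $R$.
\item Each $x\in\End_{W\sA^\circ}(\one)$ is equal in $\sB$ to the scalar
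$\overline{T(x)}\in K$.
\end{enumerate}
\end{theorem}
\begin{proof}
By (B1), $\sN$ is closed under composition with arbitrary morphisms, and it
is clearly closed under tensoring with objects. If $w$ is an endomorphism
in $\sN$, then $\beta_j(w)=0$ for all $j$, by \eqref{eq:root}. For any
endomorphism $x$ of the same object, every primitive word in $x$ and $w$
other than $x$ itself lies in $\sN$. So \eqref{eq:limit} gives
\[ \beta(x+w)=\beta(x). \]
Applying this to $h(w'\otimes Z)+h(w\otimes Z)$ shows that $\sN$ is closed
under addition. So $\sN$ is a tensor ideal and $\beta$ descends to $\sB$.

If $xy\in\sN$, then each primitive word in $x$ and $y$ of length greater
than one has a rotation beginning with $xy$. So \eqref{eq:limit} gives
(B3). Property (B4) follows from the definition of $\sN$ and (B1). Since
$R$ is a domain, (B2) shows that $\id_\one\notin\sN$ and that a tensor
product of morphisms outside $\sN$ lies outside $\sN$.

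Next we show that the image of $\sJ$ lies in $\sN$. If $w\in\sJ$, then
$h\circ(w\otimes Z)$ is a finite sum of endomorphisms of the form $(Z',y)$
with $y\in\sJ$. Any word in these is again of this form. By
Lemma~\ref{le:cong2}, every $\beta_j$ vanishes on such words, so
\eqref{eq:limit} gives $\beta(h\circ(w\otimes Z))=0$.

It follows that $\sB$ is $K$-linear and that $\sA\to\sB$ is $k$-linear. As
this functor is the identity on objects, $\sB$ has finite direct sums. Also
$a_{d+1}$ is zero on $M^{\otimes(d+1)}$ in $\sB$ when $\dim M=d$, since
this is true in $\sA$. This proves (i) and (ii).

For (iii), subtract from $x$ the Teichm\"uller lift of $\overline{T(x)}$,
so that $T(x)$ has positive valuation. In $\End(\one)$ composition agrees
with tensor product. So for any $h\colon Z\to Z$ we have
$T((x\otimes h)^{p^n})=T(x)^{p^n}T(h^{p^n})$, which tends to zero. Thus
$x\in\sN$.
\end{proof}

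\section{The Eigenspaces}\label{se:proof}

Let $\sB$ be as in Theorem~\ref{th:trace}. Let $\sD$ and $\delta'$ be given
by Proposition~\ref{pr:hull} and Theorem~\ref{th:dim}, and let $F$ be the
composite $\sA\to\sB\to\sD$. To decompose $FM$ we need the
Cayley--Hamilton theorem, for which we adapt the usual proof by exterior
algebra.

\begin{lemma}\label{le:CH}
In $\sB$, the endomorphism $g_M$ satisfies a polynomial of degree
$d=\dim M$ over $K$ with non-zero constant term.
\end{lemma}
\begin{proof}
By Lemma~\ref{le:g} and Theorem~\ref{th:trace}\,(iii), the trace of $g$ on
$\Lambda^iM$ is the scalar $c_i=\overline{s_0(\Lambda^iM)}$. Here $c_0=1$,
and $c_d\ne0$ because $[\Lambda^dM]$ is a unit. Write $m$ for the
multiplication maps $M\otimes\Lambda^iM\to\Lambda^{i+1}M$ and $\Delta$ for
the comultiplication maps in the opposite direction. For $i\ge1$ we have
the following identity in $\End_\sA(M\otimes\Lambda^iM)$:
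\[ \Delta m=\id-(M\otimes m)(\tau\otimes\Lambda^{i-1}M)(M\otimes\Delta). \]
Let $q_i\in\End_\sB(M)$ be the partial trace over $\Lambda^iM$ of
$\Delta m\circ(M\otimes g)$. The first term on the right contributes $c_i$.
In the second term we move $m$ round the partial trace and use
$gm=m(g\otimes g)$. This gives the partial trace over the second copy of
$M$ of $\tau\circ(M\otimes q_{i-1}g_M)$, which is $q_{i-1}g_M$. Thus
$q_0=1$ and $q_i=c_i-q_{i-1}g_M$. Since $\Lambda^{d+1}M=0$ we have $q_d=0$,
which is the required equation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, except for part {\rm(iv)}]
By Proposition~\ref{pr:hull}\,(iv), $g$ extends to $\sD$. Every object of
$\sD$ is a quotient of some $FM$. So by Lemma~\ref{le:CH} it is the direct
sum of the generalised eigenspaces of $g$, with eigenvalues in $K^\times$.
Since $g_{M\otimes N}=g_M\otimes g_N$, this makes $\sD$ into a category
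graded by $\Gamma=K^\times$.

Fix $M$ and $\lambda\in K^\times$. For $\lambda\notin\Gamma_0$ we put
$n_\lambda=0$ and $\delta_\lambda(M)=0$. Distinct elements of $K$ have
distinct $p$th powers. So by the Chinese remainder theorem there is a
polynomial $f\in W[z]$ such that $e=f(g_M^p)$ is the projection onto
$F_\lambda M$. We may also require that, for each $t\in\Gamma_0$ with
$n_t\ne0$, the value $\bar f(t^p)$ is $1$ if $t=\lambda$ and $0$ otherwise.

The reason for using $g_M^p$ is that $pm+1$ is always prime to $p$, so that
Lemma~\ref{le:g} applies to every monomial. It gives
\[ T\bigl(f(g_M^p)^{p^n}\bigr)
=\sum_j\theta(t_j)\,f(\theta(t_j)^p)^{p^n}. \]
As $n\to\infty$, the factor $f(\theta(t_j)^p)^{p^n}$ tends to $1$ if
$\theta(t_j)$ reduces to $\lambda$, and to $0$ otherwise. Therefore
\[ \delta'(F_\lambda M)=\beta(e)=\hat\lambda\,\delta_\lambda(M). \]
For $L$ in $\sD_\lambda$ define $\delta(L)=\hat\lambda^{-1}\delta'(L)$.
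This gives a ring homomorphism on $K_0(\sD)$, with
\[ \delta(F_\lambda M)=\delta_\lambda(M)\in\Zm. \]
So we have a Brauer system. Let $\chi\colon K^\times\to\Gamma_0\subseteq
C^\times$ be a projection. Then \eqref{eq:numerical} becomes
\eqref{eq:Brauer}.

For (i), $\delta_\lambda(M)$ is by definition a sum of $n_\lambda$ elements
of $\mu$. By Lemma~\ref{le:g} and Theorem~\ref{th:trace}\,(iii), we have
$\tr(g_Me)=\lambda n_\lambda$ in $K$. Nilpotent endomorphisms in a tensor
category have trace zero, so this trace is also $\lambda$ times the
categorical dimension of $F_\lambda M$.

Part (ii) follows from Proposition~\ref{pr:hull}\,(iii). In particular, if
$L$ is a quotient of $FM$ then $L^{\otimes n}$ has length at most
$(\dim M)^n$, which is what moderate growth means.

For (iii), if $FM=0$ then $F$ kills every summand of $M\otimes N$, and so
does $s$. Conversely, suppose that $s$ vanishes on all such summands. By
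Proposition~\ref{pr:Adams}\,(i), each $\psi^n$ preserves their span, so
$s_0$ vanishes on them by Proposition~\ref{pr:ch}. Hence $T$ vanishes on
all endomorphisms of $M\otimes Z$ in $W\sA^\circ$, for every $Z$. Thus
$\id_M\in\sN$ and $FM=0$.
\end{proof}

\begin{rk}
The finiteness of $G$ has not been used, so the proof also applies to the
finite dimensional representations of any group or affine group scheme over
$k$.
\end{rk}

\section{Prime Ideals and Nilpotent Elements}\label{se:nil}

\begin{prop}\label{pr:special}
The Brauer system of Section~\ref{se:proof} satisfies
Theorem~\ref{th:main}\,{\rm(iv)}.
\end{prop}
\begin{proof}
Let $S\subseteq C$ be the ring generated by $s(a(G))$, by $\mu$, and by the
eigenvalues of $s$ on all modules together with their inverses. The
eigenvalues are roots of monic polynomials over $s(a(G))$ whose constant
terms are units, so $S$ is integral over $s(a(G))$. Therefore the map
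$s(a(G))\to C'$ induced by $s'$ extends to $S$. Let $\sigma$ be its
restriction to $\Zm$. Since $C'^\times$ is divisible, its restriction to
$\Gamma_0\cap S^\times$ extends to a homomorphism
$\chi'\colon K^\times\to C'^\times$. Every $t$ with $n_t\ne0$ lies in
$\Gamma_0\cap S^\times$, so the formula follows from \eqref{eq:numerical}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:charp}]
Let $s'\colon a(G)\to C'$ be the given homomorphism, where we may assume
that $C'$ is algebraically closed. Its kernel contains a minimal prime
ideal. Since $a(G)$ is torsion-free, this minimal prime is the kernel of a
species $s$. Apply Theorem~\ref{th:main} to $s$, choosing $K$ to contain
$C'$. The map $\sigma$ in part (iv) sends $\mu$ to $1$. So by part (i),
$\sigma(\delta(F_tM))$ is the categorical dimension of $F_tM$. The
automorphism acting on each $F_t$ as the scalar $\chi'(t)$ therefore has
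trace $s'(M)$ on $FM$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:nil}]
For any Brauer system, $M\mapsto\sum_t\delta(F_tM)e^t$ is a homomorphism to
the reduced ring $\Zm[\Gamma]$, so it kills nilpotent elements. Conversely,
a non-nilpotent element lies outside some minimal prime, so it is not
killed by some species. Now apply Theorem~\ref{th:main}. For the last
statement, note that objects with the same composition factors have the
same composition factors in each degree.
\end{proof}

Following \cite{BS}, let $A(G)=\bC\otimes a(G)$ and let $A(G,1)$ be the
span of the projective modules. Write $\core_G(M)$ for $M$ with its
projective summands removed. The Banach algebra $\hat A_1(G)$ is the
completion of $A(G)/A(G,1)$ in the $\ell^1$ norm which gives each
indecomposable $M$ the weight $\dim\core_G(M)$. A complex species is
\emph{core-bounded} if $|s(M)|\le\dim\core_G(M)$ for all $M$. Such a
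species extends continuously to $\hat A_1(G)$.

\begin{cor}\label{co:quasi}
If $x\in A(G)/A(G,1)$ is not nilpotent, then some core-bounded species is
non-zero on $x$. So an element of $A(G)/A(G,1)$ is quasi-nilpotent in
$\hat A_1(G)$ if and only if it is nilpotent.
\end{cor}
\begin{proof}
Write $x=\sum_ia_i[M_i]$. There is a $\bC$-algebra homomorphism $s$ from
$A(G)/A(G,1)$ to an algebraically closed field with $s(x)\ne0$. Take a
Brauer system for $s$ as in Theorem~\ref{th:main}. By part (iii), $F$ kills
the projective modules. The element $\sum_{i,t}a_i\delta(F_tM_i)e^t$ of
$\bC[\Gamma]$ is non-zero, since $\chi$ sends it to $s(x)$. So it is not
killed by some character $\chi'$ of $\Gamma$ with values in the unit
circle. The species $s'$ defined by $\chi'$ has $s'(x)\ne0$, and part (i)
gives
\[ |s'(M)|=|s'(\core_G(M))|\le\dim\core_G(M). \]
The spectral radius of $x$ is at least $|s'(x)|$, so it is positive.
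\end{proof}

\section{Some Examples}

We end by writing some familiar species in the form \eqref{eq:Brauer}.

\begin{eg}
Let $h\in G$ have order prime to $p$. Take $\sD$ to be the category of
$k^\times$-graded vector spaces, $F_tM$ to be the $t$-eigenspace of $h$,
and $\delta$ to be the dimension. If $\chi$ is injective on roots of unity,
we recover the Brauer character at $h$.
\end{eg}

\begin{eg}
Let $G=\bZ/p$ with $p$ odd, and let $M_j$ be the indecomposable module of
dimension $j$. Let $F$ be the semisimplification functor to $\Ver_p$,
graded by $\{\pm1\}$ with $FM_j$ in degree $(-1)^{j-1}$. For a primitive
$p$th root of unity $\zeta$, put
\[ \delta(FM_j)=\zeta^{j-1}+\zeta^{j-3}+\dots+\zeta^{1-j}. \]
There are $(p-1)/2$ choices for $\delta$ and two for $\chi$. Together they
give the $p-1$ core-bounded species $M_2\mapsto2\cos(m\pi/p)$ listed in
\cite[\S10]{BS}.
\end{eg}

\begin{eg}
Let $G=\bZ/2\times\bZ/2$ and $p=2$. The semisimplification is the category
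of $\bZ$-graded vector spaces, with $\Omega k$ in degree one. Varying
$\chi$ gives the species $\Omega k\mapsto z$ of \cite[\S9]{BS}, which are
core-bounded exactly when $|z|=1$.

Now let $M$ be the restriction to $G$ of the natural module for
$SL(2,\bF_4)$. There is a species with $s(M)=\sqrt2$, whose eigenvalues on
$M$ are $e^{\pm\pi i/4}$. It is obtained from the functor to $\Ver_4$ in
\cite{CF1}, with the trivial grading and with $\delta$ equal to the
Frobenius--Perron dimension. Here $FM$ is simple and its categorical
dimension is zero. So $\delta$ carries information that the categorical
dimension does not.
\end{eg}

Theorem~\ref{th:main} does not classify the categories $\sD$ that occur.
Benson, Etingof and Ostrik \cite{BEO} conjecture that every tensor category
of moderate growth over an algebraically closed field of characteristic $p$
has a fibre functor to $\Ver_{p^\infty}=\bigcup_n\Ver_{p^n}$. For finite
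tensor categories this is proved in \cite{CF2,OAI}. Together with the
examples above, it suggests the following question, which we leave open.

\begin{question}
Can every species be written in the form \eqref{eq:Brauer} with $\sD$ the
category of $\Gamma$-graded objects of $\Ver_{p^\infty}$ over an extension
of $k$, and with $\delta$ a Galois conjugate of the Frobenius--Perron
dimension?
\end{question}

\end{document}
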